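# Whittaker vectors of $W_N$ algebras in the free-field basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute every free-field coefficient of the Whittaker vectors of $W(\mathfrak{gl}_N)$ and of its $(q,t)$-deformation. The rank and the eigenvalues of the first modes are arbitrary, and the highest weight is generic. Each coefficient is a finite sum of explicit products over standard tableaux. For $N=3$ we also expand the whole vector in products of two ordinary Jack or Macdonald functions, with completely factorized coefficients.

## 1. Known results and what is new

Yanagida [Y1] expanded the Virasoro vector with $L_1v=av$ and $L_2v=0$ in Jack functions, with factorized coefficients. He left open the case $L_2v\ne0$, the $(q,t)$-deformation, and higher rank. The best later results I know are the following.

* Yanagida [Y2] proved the Awata–Yamada conjecture, which is the analogous formula for the deformed Virasoro algebra.
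* Chidambaram, Dołęga and Osuga [CDO] treated $W(\mathfrak{gl}_N)$ for all $N$. They obtained a Jack series with factorized coefficients after a reduction of the Whittaker vector to **one boson**. The corresponding Macdonald series are studied in [BBD].
* With all bosons present, the coefficients can be computed **recursively** by topological recursion [BBCC, BCU]. A closed formula in degree one was proposed in [KMST, §4.3.1].
* The AGT theorems [SV, MO, N2] expand the Gaiotto vector in the fixed-point basis of **generalized** Jack or Macdonald functions. That basis depends on the highest weight. Passing to free fields requires a further transition matrix, such as the one in [Sm].

To my knowledge, the following results are new.

1. A closed formula for **all coefficients, in all bosons, all degrees and all ranks**, both deformed (Theorem 1) and undeformed (Theorem 3(a)).
2. A factorized formula in the **two** extreme bosons simultaneously, for every $N$ (Theorems 2 and 3(b)). For $N=3$ it describes the entire vector, so it is the exact $W_3$ analogue of the theorems of [Y1] and [Y2].

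Setting one alphabet to zero in the second result recovers the known one-boson series.

The proof combines several known ideas. Pole cancellation in sums over partitions comes from Nekrasov's $qq$-characters [Nek] and from Kimura–Pestun [KP]. Computing moments with Macdonald operators follows Borodin–Corwin [BC]. The two-ended factorization parallels that of the $A_n$ Selberg integrals in [FL, ARW], which we do not use.

## 2. Statements

### 2.1. The deformed algebra

Let $N\ge2$, and let $q,t,u_1,\dots,u_N$ be indeterminates. We use plethystic notation, with $\Omega[E]=\exp\sum_{n\ge1}p_n[E]/n$. Put
$$\kappa=qt,\qquad M=(1-q)(1-t),\qquad \zeta(x)=\Omega[-Mx]=\frac{(1-x)(1-\kappa x)}{(1-qx)(1-tx)}.$$
We identify a box $(i,j)$ of a partition with its weight $q^{j-1}t^{i-1}$. Its arm and leg are denoted by $\mathrm a$ and $\mathrm l$.

The Fock space is the degree completion of the ring of symmetric functions in $N$ alphabets $X_1,\dots,X_N$. Let $\tau_k(E)$ be the substitution $X_k\mapsto X_k+E$, and let $\tau_0(E)=1$. Define
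$$\Lambda_k(w)=u_k^{-1}\,\Omega[w(X_k+\dots+X_N)]\;\tau_k\!\Big(\!-\frac M{\kappa w}\Big)\,\tau_{k-1}\!\Big(\frac Mw\Big),$$
$$T^{(r)}(w)=\sum_{i_1<\dots<i_r}\Lambda_{i_1}(w)\Lambda_{i_2}(\kappa w)\cdots\Lambda_{i_r}(\kappa^{r-1}w)=\sum_nT^{(r)}_nw^{-n}.$$
These products are already normally ordered. This is the $\mathfrak{gl}_N$ form of the quantum Miura transformation of [AKOS, FF]. With $D=w\partial_w$, on vectors independent of $w$ we have
$$\mathcal T(y,w):=\sum_{r=0}^N(-y)^rT^{(r)}(w)=(1-y\Lambda_1(w)\kappa^D)\cdots(1-y\Lambda_N(w)\kappa^D).$$

Let $\chi(y)=\chi_1y+\dots+\chi_Ny^N$ be arbitrary. A *Whittaker vector of type $\chi$* is a vector $Z$ with constant term $1$ such that
$$\mathcal T(y,w)Z=w^{-1}\chi(y)Z+(\text{nonnegative powers of }w).\tag{1}$$
Equivalently, $T_1^{(r)}Z=(-1)^r\chi_rZ$ and $T^{(r)}_nZ=0$ for $n\ge2$.

Let $\boldsymbol\nu=(\nu^1,\dots,\nu^N)$ be a tuple of partitions of total size $n$. Cut $1,\dots,n$ into consecutive blocks whose lengths are the parts of $\nu^1$, then those of $\nu^2$, and so on. Put $k(i)=k$ if the block containing $i$ comes from $\nu^k$. Put $e_i=0$ if $i$ starts a block, and $e_i=1$ otherwise.

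A *$\boldsymbol\nu$-tableau* is a standard filling by $1,\dots,n$ of an $N$-tuple of Young diagrams, of any shapes, in which each $i$ lies in one of the first $k(i)$ diagrams. Define
$$g_k(x)=\frac{-\chi(\kappa x)}{\prod_{j\le k}(1-x/u_j)\prod_{j>k}(1-\kappa x/u_j)},\qquad 
F_i(x)=\frac{g_{k(i)}(x)\prod_{l<i}\zeta(x_l/x)}{(1-\kappa x_{i-1}/x)^{e_i}},$$
$$I_{\boldsymbol\nu}=\sum_{\boldsymbol\nu\text{-tableaux}}\ \prod_{i=1}^n\operatorname*{Res}_{x=x_i}F_i(x)\frac{dx}x.\tag{2}$$
In (2), if $i$ lies in the $j$-th diagram, then $x_i$ is $u_j$ times the weight of its box. All these poles are simple, so each summand is an explicit product.

**Theorem 1.** *For every $\chi$ there is a unique Whittaker vector of type $\chi$. In terms of monomial symmetric functions, it is*
$$Z=\sum_{\boldsymbol\nu}I_{\boldsymbol\nu}\prod_{k=1}^Nm_{\nu^k}[X_k/M].\tag{3}$$
*Moreover, for $0<|q|,|t|<1$ and $|\kappa|<|u_j|<1$,*
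$$I_{\boldsymbol\nu}=\oint_{|x_1|=\dots=|x_n|=1}\ \prod_{i=1}^nF_i(x_i)\frac{dx_i}{2\pi\mathrm i\,x_i}.\tag{4}$$

Let $H_\lambda$ be the modified Macdonald function, and put
$$\mathsf n_\lambda=\prod_{\square\in\lambda}(t^{\mathrm l+1}-q^{\mathrm a})(t^{\mathrm l}-q^{\mathrm a+1}).$$

**Theorem 2.** *Substitute $X_k=\delta_{k,1}X+\delta_{k,N-1}X'$ for $k<N$. Let $b=(-1)^{N-1}\kappa^Nu_1\cdots u_N\chi_N$, treated plethystically as a single variable. Then*
$$Z=\Omega\Big[\frac{b(X_N+X'/\kappa)}M\Big]\sum_{\lambda,\mu}C_{\lambda\mu}\frac{H_\lambda[X]H_\mu[X']}{\mathsf n_\lambda\mathsf n_\mu},$$
*where*
$$C_{\lambda\mu}=\prod_{x\in\lambda}\frac{-\chi(\kappa u_1x)}{\prod_{j>1}\big(1-\frac{\kappa xu_1}{u_j}\big)}\ \prod_{y\in\mu}\frac{y\,\chi(u_N/y)}{\prod_{j<N}\big(1-\frac{u_N}{\kappa yu_j}\big)}\ \prod_{x\in\lambda,\,y\in\mu}\zeta\Big(\frac{\kappa xyu_1}{u_N}\Big).$$

For $N=3$ the substitution only renames the alphabets, so this is the whole vector.

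### 2.2. The undeformed algebra

Let $\beta,\alpha_1,\dots,\alpha_N$ be indeterminates. Put
$$\epsilon=1-\beta,\qquad c(i,j)=(j-1)-\beta(i-1),\qquad \xi(x)=\frac{x(x+\epsilon)}{(x+1)(x-\beta)}.$$
On power series in variables $\mathsf p_n^{(k)}$, write $\partial_n^{(k)}=\partial/\partial\mathsf p_n^{(k)}$ and $\partial^{(0)}_n=0$. Define
$$J_k(w)=\alpha_k+\beta\sum_{n\ge1}w^n\big(\mathsf p_n^{(k)}+\dots+\mathsf p_n^{(N)}\big)+\sum_{n\ge1}nw^{-n}\big(\partial_n^{(k)}-\partial_n^{(k-1)}\big).$$
These are independent free bosons: $[J_{k,m},J_{l,n}]=\beta m\,\delta_{kl}\delta_{m+n,0}$. The generating fields of $W(\mathfrak{gl}_N)$ are the coefficients in $s$ of the Miura product
$$\mathcal W(s,w)=(J_1(w)-s-\epsilon D)\cdots(J_N(w)-s-\epsilon D).$$

Let $\psi(s)$ be any polynomial of degree less than $N$. A *Whittaker vector of type $\psi$* is a series $\mathsf Z$ with constant term $1$ such that
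$$\mathcal W(s,w)\mathsf Z=w^{-1}\psi(s)\mathsf Z+(\text{nonnegative powers of }w).\tag{5}$$
The Gaiotto vector is the case of constant $\psi$.

With $P_\lambda^{(1/\beta)}$ the monic Jack function, put
$$K_\lambda=\frac{P^{(1/\beta)}_\lambda}{\prod_{\square\in\lambda}(\mathrm a+1+\beta\,\mathrm l)},\qquad 
\mathsf g_k(x)=\frac{-\psi(x+\epsilon)}{\prod_{j\le k}(\alpha_j-x)\prod_{j>k}(\alpha_j-x-\epsilon)}.$$

**Theorem 3.** *For every $\psi$ there is a unique Whittaker vector $\mathsf Z$ of type $\psi$.*

*(a) With $z_\nu$ the usual centralizer order,*
$$\mathsf Z=\sum_{\boldsymbol\nu}\mathsf I_{\boldsymbol\nu}\prod_k\frac{\mathsf p^{(k)}_{\nu^k}}{z_{\nu^k}},\qquad
\mathsf I_{\boldsymbol\nu}=\sum_{\boldsymbol\nu\text{-tableaux}}\ \prod_{i=1}^n\operatorname*{Res}_{x=x_i}\frac{\mathsf g_{k(i)}(x)\prod_{l<i}\xi(x_l-x)}{(x-x_{i-1}-\epsilon)^{e_i}}\,dx.$$
*Here $x_i=\alpha_j+c(\square)$ if $i$ occupies the box $\square$ of the $j$-th diagram.*

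*(b) Substitute $\mathsf p^{(k)}=\delta_{k,1}\mathsf p+\delta_{k,N-1}\mathsf p'$ for $k<N$. Let $\theta$ be the coefficient of $(-s)^{N-1}$ in $\psi$. Then*
$$\mathsf Z=e^{\theta(\mathsf p_1^{(N)}+\mathsf p_1')}\sum_{\lambda,\mu}\mathsf C_{\lambda\mu}K_\lambda(\mathsf p)K_\mu(\mathsf p'),$$
*where, writing $c=c(\square)$ and $c'=c(\square')$,*
$$\mathsf C_{\lambda\mu}=\prod_{\square\in\lambda}\frac{\psi(\alpha_1+\epsilon+c)}{\prod_{j>1}(\alpha_j-\alpha_1-\epsilon-c)}\prod_{\square'\in\mu}\frac{-\psi(\alpha_N-c')}{\prod_{j<N}(\alpha_j-\alpha_N+\epsilon+c')}\prod_{\substack{\square\in\lambda\\\square'\in\mu}}\xi(\alpha_1-\alpha_N+\epsilon+c+c').$$

For example, put $a_{ij}=\alpha_i-\alpha_j+\epsilon$ and $[a]_\lambda=\prod_{\square\in\lambda}(a+c(\square))$. The complete Gaiotto vector of $W_3$, with $\psi=1$, is
$$\boxed{\ \mathsf Z=\sum_{\lambda,\mu}(-1)^{|\mu|}\,\frac{\prod_{\square\in\lambda,\,\square'\in\mu}\xi\big(a_{13}+c(\square)+c(\square')\big)}{[a_{12}]_\lambda\,[a_{13}]_\lambda\,[a_{13}]_\mu\,[a_{23}]_\mu}\,K_\lambda(\mathsf p^{(1)})K_\mu(\mathsf p^{(2)}).\ }$$

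## 3. Tools from Macdonald theory

In this section there is one alphabet $X$. Write $\tau(E)f=f[X+E]$, so that
$$\tau(E)\,\Omega[E'X]=\Omega[EE']\,\Omega[E'X]\,\tau(E).\tag{6}$$
For a partition $\mu$, put
$$B_\mu=\sum_{x\in\mu}x,\qquad A_\mu=1-MB_\mu,\qquad \Pi_\mu(v)=\prod_{x\in\mu}(1-vx),\qquad \nabla_\mu=\prod_{x\in\mu}(-x).$$
Define operators by $\nabla H_\mu=\nabla_\mu H_\mu$ and $\Delta_fH_\mu=f[A_\mu]H_\mu$. A bar denotes the substitution $(q,t)\mapsto(q^{-1},t^{-1})$.

We quote four known facts. The first three can be found in [GHT], where the scalar product and $\nabla$ differ from ours by the sign $(-1)^{\deg}$.

**(F1) Cauchy identity.**
$$\sum_\mu \frac{H_\mu[X]H_\mu[X']}{\mathsf n_\mu}=\Omega[-XX'/M].$$
Thus, for the scalar product $\langle H_\lambda,H_\mu\rangle=\delta_{\lambda\mu}\mathsf n_\mu$, multiplication by $\Omega[-EX/M]$ is adjoint to $\tau(E)$.

**(F2) The Garsia–Haiman–Tesler identity and inversion symmetry.**
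$$\nabla\,\Omega[-X/M]\,\tau(1)H_\lambda=\Omega[A_\lambda X/M],\qquad \overline{H_\lambda}[-X]=\nabla_\lambda^{-1}H_\lambda[X].$$

**(F3) Macdonald–Koornwinder duality.**
$$\Pi_\mu(v)H_\lambda[1-vA_\mu]=\Pi_\lambda(v)H_\mu[1-vA_\lambda].$$
The top coefficient in $v$ gives $\nabla_\mu H_\lambda[-A_\mu]=\nabla_\lambda H_\mu[-A_\lambda]$. Taking $\lambda=\emptyset$ gives $H_\mu[1-v]=\Pi_\mu(v)$ and $H_\mu[-1]=\nabla_\mu$.

**(F4) Neguț's formula** ([N1, final corollary], in our normalization; see also [BHMPS, §3]). With $\eta(x)=\Omega[-X/(\kappa x)]\,\tau(\kappa Mx)$,
$$\Delta_{h_n}=[x_1^0\cdots x_n^0]\ \frac{\eta(x_1)\cdots\eta(x_n)}{\prod_{i=2}^n(1-\kappa x_{i-1}/x_i)},$$
where the denominators are expanded in $x_{i-1}/x_i$.

We also use the standard rational function
$$Y_\mu(z)=\Omega[-A_\mu/z]=(1-z^{-1})\prod_{x\in\mu}\zeta(x/z)^{-1}=\frac{\prod_{x\text{ addable}}(1-x/z)}{\prod_{x\text{ removable}}(1-\kappa x/z)}.\tag{7}$$
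The last fraction is reduced. Also, $Y_\mu(z)\sim-1/z$ as $z\to0$.

The next lemma is the Carlsson–Nekrasov–Okounkov formula [CNO]. We include its derivation to fix the normalization.

**Lemma 4.** *Let $V(v)=\Omega[(\kappa v-1)X/M]\,\tau(1-v^{-1})$. Then*
$$\mathcal N_{\lambda\mu}(v):=\langle H_\lambda,V(v)H_\mu\rangle=\Pi_\lambda(\kappa v)\,\Pi_\mu(1/v)\prod_{x\in\lambda,\,y\in\mu}\zeta(vx/y)^{-1}.$$

*Proof.* Apply the bar and $X\mapsto-X$ to the first identity in (F2). Since $\overline M=M/\kappa$, this gives
$$\nabla^{-1}\Omega[\kappa X/M]\,\tau(-1)H_\mu=\nabla_\mu\,\Omega[-\kappa\overline{A_\mu}X/M].$$
Apply $v^{\deg}$ and pair the result with the first identity in (F2). The operators $\nabla^{\pm1}$ cancel. By (F1) and (6),
$$v^{|\mu|}\,\Omega[\kappa v/M]\,\mathcal N_{\lambda\mu}(v)=\nabla_\mu\,\Omega[\kappa vA_\lambda\overline{A_\mu}/M].$$
The lemma follows from $\kappa(A_\lambda\overline{A_\mu}-1)/M=-\kappa B_\lambda-\overline{B_\mu}+MB_\lambda\overline{B_\mu}$. ∎

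Since $\zeta(z)=\zeta(1/(\kappa z))$, adding a box $x$ gives
$$\frac{\mathcal N_{\lambda+x,\mu}(v)}{\mathcal N_{\lambda\mu}(v)}=-\kappa vx\,Y_\mu(\kappa vx),\qquad \frac{\mathcal N_{\lambda,\mu+x}(v)}{\mathcal N_{\lambda\mu}(v)}=-\frac xv\,Y_\lambda(x/v).\tag{8}$$
The degree-preserving part of $V(1)$ is the identity, so $\mathcal N_{\mu\mu}(1)=\mathsf n_\mu$. Apply both formulas in (8) and let $v\to1$. Since $Y_\mu$ has a simple zero at $x$, we have $Y_\mu(x/v)/Y_\mu(xv)\to-1$. Hence
$$\frac{\mathsf n_{\mu+x}}{\mathsf n_\mu}=-\kappa x^2R_{\mu,x},\qquad R_{\mu,x}:=\lim_{z\to x}Y_{\mu+x}(\kappa z)Y_\mu(z).\tag{9}$$

## 4. Proof of Theorem 1

### Step 1. Uniqueness

Suppose two solutions differ, and let $f$ be the lowest homogeneous component of their difference. Then $f$ has positive degree and is killed by every $T_n^{(r)}$ with $n>0$. In each degree this is a finite linear system.

After multiplying $T^{(r)}$ by $u_1\cdots u_r$, the system is polynomial in the ratios $u_k/u_{k+1}$. It suffices to show that it has no nonzero solution when all these ratios are zero.

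At that point only the term $(i_1,\dots,i_r)=(1,\dots,r)$ survives. This term is an invertible power series in $w$ times $\tau_r(-M/(\kappa^rw))$. So $\tau_r(-M/(\kappa^rw))f$ contains no negative power of $w$, and therefore equals $f$. Taking the logarithm of this unipotent operator shows that $f$ is independent of $X_r$. This holds for every $r$, so $f=0$.

### Step 2. A solution as a sum over partitions

Take new indeterminates $b_1,\dots,b_N$, and put
$$v_1=1,\qquad v_k=\frac{b_{k-1}}{b_k}\quad(k\ge2),\qquad \gamma_k=\frac1{\kappa u_kv_k}.$$
We first treat
$$\chi(y)=\frac{b_1\,y}{\kappa u_1}\prod_{k=2}^N(1-\gamma_ky).\tag{10}$$
For tuples of partitions $\boldsymbol\mu=(\mu^1,\dots,\mu^N)$ with $\mu^N=\emptyset$, define
$$\rho(\boldsymbol\mu)=\nabla_{\mu^1}\prod_{k=1}^{N-1}\Big(\frac{\gamma_{k+1}}{\gamma_k}\Big)^{|\mu^k|}\frac{\mathcal N_{\mu^k\mu^{k+1}}(v_{k+1})}{\mathsf n_{\mu^k}},\qquad 
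\Phi_{\boldsymbol\mu}=\prod_{k=1}^N\Omega[b_kA_{\mu^k}X_k/M].$$
The weight $\rho(\boldsymbol\mu)$ depends on $u$ only through the monomial $\prod_k(u_k/u_{k+1})^{|\mu^k|}$. Hence
$$Z^\circ=\frac{\sum_{\boldsymbol\mu}\rho(\boldsymbol\mu)\Phi_{\boldsymbol\mu}}{\sum_{\boldsymbol\mu}\rho(\boldsymbol\mu)}\tag{11}$$
is a well-defined formal power series in these ratios. We claim that it satisfies (1).

Write $Y_k(z)=Y_{\mu^k}(z/b_k)$ and $Y_0=1$. By (6),
$$T^{(r)}(w)\Phi_{\boldsymbol\mu}=\sum_{S=\{i_1<\dots<i_r\}}E_S(w)\,\Phi_{\boldsymbol\mu}\prod_{s=1}^r\frac{Y_{i_s}(\kappa^sw)}{u_{i_s}Y_{i_s-1}(\kappa^{s-1}w)},\tag{12}$$
where $E_S(w)=\prod_s\Omega[\kappa^{s-1}w(X_{i_s}+\dots+X_N)]$. The rational functions in (12) are expanded at $w=\infty$.

Multiply (12) by $\rho(\boldsymbol\mu)$ and sum over $\boldsymbol\mu$. The coefficient of a fixed monomial in the $u_k$ and the power sums is then a finite sum of rational functions of $w$. We show that it has no pole at any finite $w\ne0$.

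If $k$ and $k+1$ both lie in $S$, the two occurrences of $Y_k$ cancel. Also, $Y_N$ never occurs in a denominator and has no nonzero pole. Since the $b_k$ are independent, all nonzero poles are simple. By (7), they lie at $z:=\kappa^{s-1}w=b_kx$ with $1\le k<N$, and are of two kinds:

* $i_s=k+1$, $k\notin S$, and $x$ is addable to $\mu^k$;
* $i_s=k$, $k+1\notin S$, and $x$ is removable from $\mu^k$.

Pair a term $(\boldsymbol\mu,S)$ of the first kind with the term $(\boldsymbol\mu',S')$ obtained by adding $x$ to $\mu^k$ and replacing $k+1$ by $k$ in $S$. This is a bijection between the two kinds of poles, and it preserves the monomial in $u$.

The two terms have the same factors in the product in (12), except for the $s$-th. Moreover,
$$E_{S'}\Phi_{\boldsymbol\mu'}=\Omega[(z-b_kx)X_k]\,E_S\Phi_{\boldsymbol\mu},$$
so these factors also agree at the pole. It remains to check that
$$\rho(\boldsymbol\mu')\frac{Y_{\mu^k+x}(\kappa z/b_k)}{u_kY_{k-1}(z)}+\rho(\boldsymbol\mu)\frac{Y_{k+1}(\kappa z)}{u_{k+1}Y_{\mu^k}(z/b_k)}\tag{13}$$
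is regular at $z=b_kx$. By (8) and (9),
$$\frac{\rho(\boldsymbol\mu')}{\rho(\boldsymbol\mu)}
=\frac{\gamma_{k+1}}{\gamma_k}\cdot\frac{\frac x{v_k}Y_{k-1}(b_kx)\cdot\kappa v_{k+1}x\,Y_{k+1}(\kappa b_kx)}{-\kappa x^2R_{\mu^k,x}}
=-\frac{u_k}{u_{k+1}}\,\frac{Y_{k-1}(b_kx)Y_{k+1}(\kappa b_kx)}{R_{\mu^k,x}}.$$
For $k=1$, the ratio $\nabla_{\mu^1+x}/\nabla_{\mu^1}=-x$ replaces the second formula in (8) and gives the same result. This identity says exactly that the residue of (13) vanishes.

Each coefficient is therefore a Laurent polynomial in $w$, so we may find its negative powers by expanding at $w=0$. There, a factor in (12) with $i_s\ge2$ tends to $\gamma_{i_s}$. The factor with $i_1=1$ is $-b_1/(\kappa u_1w)+O(1)$, and $E_S(0)=1$. Hence the polar part of (12) at $w=0$ is
$$-\frac{b_1}{\kappa u_1w}\,e_{r-1}(\gamma_2,\dots,\gamma_N)\,\Phi_{\boldsymbol\mu},$$
where $e_{r-1}$ is the elementary symmetric polynomial. The scalar does not depend on $\boldsymbol\mu$. Multiplying by $(-y)^r$ and summing over $r$ proves (1) for $Z^\circ$, with $\chi$ as in (10).

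### Step 3. The coefficients as constant terms

Write $\mathbb E$ for the normalized sum with weights $\rho$, so that $Z^\circ=\mathbb E\,\Phi_{\boldsymbol\mu}$. Since $\Omega[EX]=\sum_\nu h_\nu[E]m_\nu[X]$, the coefficient of $\prod_km_{\nu^k}[X_k/M]$ in $Z^\circ$ is
$$\mathbb E\prod_kb_k^{|\nu^k|}h_{\nu^k}[A_{\mu^k}].\tag{14}$$

Put $V_1=\tau(d_1)$ with $d_1=-\kappa u_1$. For $k\ge2$ put
$$V_k=\gamma_k^{\deg}V(v_k)\gamma_k^{-\deg}=\Omega[c_kX/M]\,\tau(d_k),\qquad c_k=u_k^{-1}-\gamma_k,\quad d_k=\gamma_k^{-1}-\kappa u_k.$$
Let $|0\rangle=1$, and let $\langle0|$ take the constant term. Expanding in the basis $H_\mu$ and using $H_\mu[-1]=\nabla_\mu$, we get
$$\sum_{\boldsymbol\mu}\rho(\boldsymbol\mu)\prod_kf_k[A_{\mu^k}]=\langle0|V_1\Delta_{f_1}V_2\Delta_{f_2}\cdots V_N\Delta_{f_N}|0\rangle\tag{15}$$
for all symmetric functions $f_k$. By (6),
$$\langle0|V_1\cdots V_N|0\rangle=\Omega\Big[\sum_{i<j}d_ic_j/M\Big].\tag{16}$$

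Take $f_k=h_{\nu^k}$ in (15). Insert (F4) once for each block, and normally order using (6). The contractions among the $V_j$ give (16), which cancels on normalizing. Each pair $\eta(x_l),\eta(x_i)$ with $l<i$ gives $\zeta(x_l/x_i)$.

An operator $\eta(x)$ coming from $\Delta_{f_k}$ also contracts with every $V_j$. Together with one factor $b_k$ from (14), this gives
$$\frac{b_k}{1-u_1/x}\prod_{j=2}^k\frac{1-1/(\kappa\gamma_jx)}{1-u_j/x}\prod_{j>k}\frac{1-\kappa\gamma_jx}{1-\kappa x/u_j}=g_k(x).$$
For this equality, note that the $j$-th factor of the first product is $v_j(1-\kappa\gamma_jx)/(1-x/u_j)$, and that $b_kv_2\cdots v_k=b_1$.

Thus (14) is the constant term of $\prod_iF_i(x_i)$, expanded in
$$x_l/x_i\ \ (l<i),\qquad u_j/x_i\ \ (j\le k(i)),\qquad x_i/u_j\ \ (j>k(i)).$$
Take generic complex parameters with $|q|,|t|<1$ and $|u_1|<\dots<|u_N|$. The expansions converge absolutely on circles $|x_i|=r_i$ satisfying
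$$r_1<\dots<r_n,\qquad |u_{k(i)}|<r_i<|u_{k(i)+1}|,$$
where $|u_{N+1}|=\infty$. So (14) is the series expansion of the integral in (4), taken over these circles.

### Step 4. Residues

Integrate $x_1,x_2,\dots$ in turn, taking the residues inside each circle. Suppose that $x_1,\dots,x_{i-1}$ have been specialized according to a standard tableau of shape $(\lambda^1,\dots,\lambda^N)$, with $\lambda^j=\emptyset$ for $j>k:=k(i)$. By (7),
$$\frac{F_i(x)}x=\frac{-\chi(\kappa x)}{x\,(1-\kappa x_{i-1}/x)^{e_i}\prod_{j>k}(1-\kappa x/u_j)}\ \prod_{j\le k}\frac{-u_j/x}{Y_{\lambda^j}(x/u_j)}.$$

This function is regular at $0$, because $\chi(0)=0$. If $e_i=1$, the apparent pole at $\kappa x_{i-1}$ is cancelled by a zero of some $1/Y_{\lambda^j}$, because the box containing $i-1$ is removable. The poles $u_j/\kappa$ with $j>k$ lie outside the circle. So do all poles coming from factors that involve later variables.

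The remaining poles are simple and lie inside the circle. They correspond exactly to the addable boxes of $\lambda^1,\dots,\lambda^k$. By induction, the integral equals (2).

The same argument applies to the unit circles when $|\kappa|<|u_j|<1$. This proves (4) for generic parameters, and hence by continuation throughout that region.

We have shown that $Z^\circ$ is the series expansion of (3). Each equation in (1) involves finitely many coefficients, so (3) satisfies (1) whenever $\chi$ has the form (10). Such $\chi$ are Zariski dense, and the equations are polynomial in $\chi_1,\dots,\chi_N$. Hence they hold for all $\chi$. ∎

## 5. Proof of Theorem 2

By the same density argument we may assume (10) and use (11). The top coefficient of (10) shows that $b=b_N$.

Write
$$b_{N-1}A_{\mu^{N-1}}=\frac b\kappa-\frac b\kappa\,(1-\kappa v_NA_{\mu^{N-1}}).$$
Applying (F1) in $X$ and in $X'$ gives an expansion of the stated form, with
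$$C_{\lambda\mu}=b_1^{|\lambda|}(b/\kappa)^{|\mu|}\ \mathbb E\Big(H_\lambda[-A_{\mu^1}]\,H_\mu[1-\kappa v_NA_{\mu^{N-1}}]\Big).\tag{17}$$

We evaluate this by (15). Put $f[X]=H_\lambda[-X]$ and $f'[X]=H_\mu[1-\kappa v_NX]$. Testing on the Macdonald basis and using (F3) gives
$$\langle0|V_1\Delta_f=\nabla_\lambda\,\langle0|\,\tau(-\kappa u_1A_\lambda).$$
At the other end, (F1) gives
$$V_N|0\rangle=\sum_\pi\gamma_N^{|\pi|}\,\Pi_\pi(\kappa v_N)\,H_\pi/\mathsf n_\pi.$$
Applying (F3) to each term, and then (F1) again, we get
$$\Delta_{f'}V_N|0\rangle=\Pi_\mu(\kappa v_N)\,\Omega[-\gamma_N(1-\kappa v_NA_\mu)X/M].$$

Apart from the scalar $\nabla_\lambda\Pi_\mu(\kappa v_N)$, the two insertions therefore amount to the replacements
$$d_1\mapsto d_1+\kappa u_1MB_\lambda,\qquad c_N\mapsto c_N-MB_\mu/u_N.$$
This also holds for $N=2$, where the two insertions are adjacent. By (16), the expectation in (17) equals
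$$\nabla_\lambda\,\Pi_\mu(\kappa v_N)\ \Omega\Big[\kappa u_1B_\lambda\sum_{j>1}c_j-\frac{B_\mu}{u_N}\sum_{j<N}d_j-\frac{\kappa u_1}{u_N}MB_\lambda B_\mu\Big].$$

The last term inside $\Omega$ gives $\prod_{x,y}\zeta(\kappa xyu_1/u_N)$. The remaining contribution to (17) from a box $x\in\lambda$ is
$$-b_1x\prod_{j>1}\frac{1-\kappa u_1\gamma_jx}{1-\kappa xu_1/u_j}=\frac{-\chi(\kappa u_1x)}{\prod_{j>1}(1-\kappa xu_1/u_j)}.$$
Since $\kappa v_N=1/(u_N\gamma_N)$, a box $y\in\mu$ contributes
$$\frac{b_N}\kappa\,\frac{\prod_{j>1}\big(1-y/(u_N\gamma_j)\big)}{\prod_{j<N}(1-\kappa yu_j/u_N)}=\frac{y\,\chi(u_N/y)}{\prod_{j<N}\big(1-u_N/(\kappa yu_j)\big)}.$$
The last equality uses $\prod_{j>1}\gamma_j\prod_{j<N}(\kappa u_j)=u_1b_N/(u_Nb_1)$. These are the factors in the theorem. ∎

## 6. Proof of Theorem 3

**Uniqueness.** As in Step 1, it suffices to exclude a nonzero homogeneous $f$ of positive degree killed by all positive modes. For $n>0$, the coefficient of $(-s)^{N-r}w^{-n}$ in $\mathcal W$ has degree $r-1$ in $\alpha$. Its top part is
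$$\sum_ke_{r-1}(\alpha_1,\dots,\widehat{\alpha_k},\dots,\alpha_N)\,J_{k,n}.$$
The matrix of these elementary symmetric polynomials is invertible when the $\alpha_k$ are distinct. Along a generic ray $\alpha\to\infty$, the rescaled system thus tends to one equivalent to $J_{k,n}f=0$ for all $k$ and all $n>0$. This forces $f=0$. So the system has full rank for generic $\alpha$.

**The limit of the equations.** Substitute
$$q=e^\delta,\qquad t=e^{-\beta\delta},\qquad u_k=e^{\delta\alpha_k},\qquad y=e^{\delta s},$$
$$\chi(y)=\delta^Ny\,\psi\Big(\frac{y-1}\delta\Big),\qquad p_n[X_k]=(1-t^{-n})\,\mathsf p_n^{(k)}.$$
We have
$$1-t^{-n}=-\beta n\delta+O(\delta^2),\qquad \frac{(1-q^n)(1-t^n)}{1-t^{-n}}=n\delta+O(\delta^2).$$
Hence $\Lambda_k=1-\delta J_k+O(\delta^2)$, and
$$1-y\Lambda_k\kappa^D=\delta\,(J_k-s-\epsilon D)+O(\delta^2).$$
Therefore $\delta^{-N}\mathcal T\to\mathcal W$ and $\delta^{-N}\chi\to\psi$. If $Z$ has a coefficientwise limit as $\delta\to0$, that limit satisfies (5).

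**Part (a).** Use logarithmic coordinates in the finite sum (2), replacing $x$ by $e^{\delta x}$. Then $g_k\to\mathsf g_k$ and $\zeta\to\xi$. Each measure $dx/x$ becomes $\delta\,dx$. Each denominator with $e_i=1$ becomes $\delta(x-x_{i-1}-\epsilon)$ to leading order. If $\ell$ is the number of blocks, it follows that
$$I_{\boldsymbol\nu}=\delta^{\ell}\big(\mathsf I_{\boldsymbol\nu}+O(\delta)\big).\tag{18}$$

Define a linear functional by $\phi(h_{\nu^1}\otimes\dots\otimes h_{\nu^N})=I_{\boldsymbol\nu}$. Changing dual bases in (3) gives
$$Z=\sum_{\boldsymbol\nu}\phi(p_{\nu^1}\otimes\dots\otimes p_{\nu^N})\prod_k\frac{p_{\nu^k}[X_k/M]}{z_{\nu^k}}.$$
Now $p_n$ equals $nh_n$ plus products of at least two $h$'s. By (18), those products contribute higher powers of $\delta$. Hence
$$\phi(p_{\nu^1}\otimes\dots\otimes p_{\nu^N})=\delta^\ell\Big(\prod_{k,i}\nu^k_i\Big)\big(\mathsf I_{\boldsymbol\nu}+O(\delta)\big).$$
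Since $p_n[X_k/M]=(n\delta)^{-1}\mathsf p_n^{(k)}(1+O(\delta))$, the limit of $Z$ exists and is the series in (a).

**Part (b).** The definition of $H_\lambda$ in terms of Macdonald's $P_\lambda$, together with the Jack limit [Mac, VI.8 and VI.10], gives
$$\frac{H_\lambda[X]}{\mathsf n_\lambda}=\frac{t^{-|\lambda|}P_\lambda(\mathsf p;q,t^{-1})}{\prod_{\square\in\lambda}(t^{\mathrm l}-q^{\mathrm a+1})}=(-\delta)^{-|\lambda|}\big(K_\lambda(\mathsf p)+O(\delta)\big).$$
Expanding the product in Theorem 2 factor by factor gives
$$C_{\lambda\mu}=(-\delta)^{|\lambda|+|\mu|}\big(\mathsf C_{\lambda\mu}+O(\delta)\big).$$
Finally, $b=\theta\delta+O(\delta^2)$, so the prefactor tends to $e^{\theta(\mathsf p^{(N)}_1+\mathsf p_1')}$. This proves (b). ∎

## 7. Two remarks

**The Virasoro case.** In the conventions of [Y1], put $u=\sqrt{2\beta}\,\alpha+2\epsilon$. For $n>0$ the bosonized Virasoro generators are
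$$\beta L_n=\sum_{i+j=n}ij\,\partial_i\partial_j+\beta\sum_{m\ge1}(m+n)\,\mathsf p_m\partial_{m+n}+\big(u+(n-1)\epsilon\big)n\,\partial_n.$$
Take $N=2$, $\alpha_1-\alpha_2+\epsilon=u$, and
$$\psi(s)=\sigma(\alpha_1+\alpha_2+\epsilon-2s)-\beta a.$$
Theorem 3(b) with $\mathsf p'=0$ gives $\mathsf Z=e^{2\sigma\mathsf p_1^{(2)}+\sigma\mathsf p_1}G$, where
$$G=e^{-\sigma\mathsf p_1}\sum_\lambda K_\lambda(\mathsf p)\prod_{\square\in\lambda}\frac{\beta a+\sigma\,(u+2c(\square))}{u+c(\square)}.$$
At $\mathsf p^{(2)}=0$, the polar part of $\mathcal W$ acts on $G$ as
$$\sigma^2w^{-2}+\sigma(\alpha_1+\alpha_2+\epsilon-2s)w^{-1}-\beta\sum_{n>0}L_nw^{-n}.$$
So (5) says that
$$L_1G=aG,\qquad L_2G=\frac{\sigma^2}\beta\,G,\qquad L_nG=0\quad(n\ge3).$$

This is a closed form for the non-degenerate vector left open in [Y1]. It involves only one boson, and I regard it as implicit in [CDO]. At $\sigma=0$ it is the main theorem of [Y1], with the factor for the box $(1,1)$ restored. That factor is omitted in the printed formula, but is required by the recursion there when $c_\emptyset=1$.

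**Complete factorization fails in general rank.** Take $N=5$ and $\psi=1$, and put $f(x)=\prod_{j=3}^5(x-\alpha_j+\epsilon)$. By Theorem 3(a), the coefficient of $\mathsf p_1^{(2)}$ is
$$-\frac{1}{f(\alpha_1)f(\alpha_2)}\cdot\frac{f(\alpha_1)-f(\alpha_2)}{\alpha_1-\alpha_2}.$$
The second factor is an irreducible quadratic polynomial, since at $\alpha_1=\alpha_2$ it is a quadratic form of rank three in the variables $\alpha_1-\alpha_j+\epsilon$. So the expansion in products of Jack functions of these alphabets cannot have linearly factorized coefficients for all $N$.
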